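\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,theorem}

\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\ind}{\mathop{\mathrm{ind}}\nolimits}
\newcommand{\hgt}{\mathop{\mathrm{ht}}\nolimits}
\newcommand{\gr}{\mathop{\mathrm{gr}}\nolimits}
\newcommand{\GL}{\mathop{\mathit{GL}}\nolimits}
\newcommand{\SL}{\mathop{\mathit{SL}}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{Remark}[subsection]{Remark}

\begin{document}
\title{Finite good filtration dimension by way of a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
Suppose a connected reductive group $G$ acts on a finitely generated
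commutative algebra $A$ that has a good filtration. We give a short proof
that every noetherian $A$-module with compatible $G$-action has finite good
filtration dimension, and that its cohomology is noetherian over $A^G$.
No condition is imposed on the root system or on the characteristic.
\end{abstract}

\section{Introduction}
Fix a field $k$ of characteristic $p>0$ and a connected reductive group $G$
over $k$. All actions are rational, and cohomology is that of
\cite[I.4]{Jantzen}. When $G$ acts on a finitely generated commutative
$k$-algebra, the cohomology ring with coefficients in that algebra is again
finitely generated. This is the cohomological finite generation theorem (CFG)
of Touz\'e and van der Kallen \cite{TvdK}. Our subject is a finiteness
statement that began as a test of (CFG) and later became a step in its proof.

Van der Kallen \cite{fgfdim} proved this statement for groups with simply
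connected commutator subgroup, assuming that the symmetric algebras of the
fundamental representations have good filtrations. Srinivas and van der Kallen
\cite{SvdK} removed the assumption for $\GL_N$ and $\SL_N$, by resolving the
diagonal in products of Grassmannians and running inductions over
multigradings of their Cox rings. See also \cite{family}. For arbitrary $G$
the statement was deduced from (CFG) in \cite[Theorem 1.5]{TvdK}. That route
depends on \cite{SvdK}, on the work of Friedlander and Suslin \cite{FS}, and
on Touz\'e's universal classes. We give a direct proof for all $G$ and $p$.

Throughout, $A$ is a finitely generated commutative $k$-algebra on which $G$
acts by algebra automorphisms, and $M$ is a noetherian $A$-module with
compatible $G$-action: multiplication $A\otimes M\to M$ is equivariant.

\begin{Theorem}\label{main}
Assume that $A$ has a good filtration. Then the good filtration dimension of
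$M$ is finite, and $H^i(G,M)$ is noetherian over $A^G$ for every $i$.
\end{Theorem}

The case $A=k$ is due to Friedlander and Parshall \cite{FP}. We follow
\cite{fgfdim} in passing to the Grosshans graded algebra $\gr A$ and removing
the grading at the end. The new step is Lemma \ref{inject}. It embeds the
cohomology of a graded module in the hypercohomology of a Koszul complex for a
Borel subgroup, and there one can see vanishing from the weights alone.

Apart from the formalism of induction, the inputs are Kempf vanishing and two
basic properties of $\gr A$, which the earlier proofs use as well. We need no
resolution of the diagonal and no finite group schemes. We also do without the
theorem that tensor products preserve good filtrations.

\section{Recollections}
Our reference for representation theory is \cite{Jantzen}. Cohomology commutes
with field extensions and the noetherian property descends along them, so we
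take $k$ algebraically closed. (For nonsplit $G$, good filtrations are
understood after this extension.)

Choose a maximal torus $T$ in a Borel subgroup $B$, and let the roots of $B$
be the negative ones. For a dominant weight $\lambda\in X(T)$, the costandard
module is $\nabla(\lambda)=\ind_B^Gk_\lambda$. Its highest weight is
$\lambda$, and the kernel of the evaluation map $\nabla(\lambda)\to k_\lambda$
is the sum of its other weight spaces. A \emph{good filtration} of a
$G$-module $L$ is an exhaustive filtration
$0=L_{-1}\subseteq L_0\subseteq\cdots$ whose layers are direct sums of
costandard modules. The \emph{good filtration dimension} of $L$ is at most $m$
if $H^{m+1}(G,L\otimes\nabla(\lambda))=0$ for all dominant $\lambda$.

The \emph{height} of a weight is
$\hgt(\mu)=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle$. It is positive on
positive roots and nonnegative on dominant weights. The longest element of the
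Weyl group changes its sign. Hence, if all weights of a $G$-module have height
$\leq n$, then they all have height $\geq-n$.

\subsection{Cohomology of the Borel subgroup}
The next two lemmas are standard, cf.\ \cite{CPSvdK},
\cite[II.4.7, II.4.10]{Jantzen}.

\begin{Lemma}\label{kempf}
For a $G$-module $L$ and a dominant weight $\lambda$, restriction and
evaluation give isomorphisms
$$H^*(G,L\otimes\nabla(\lambda))\to H^*(B,L\otimes\nabla(\lambda))\to
H^*(B,L\otimes k_\lambda).$$
\end{Lemma}

\paragraph{Proof}
Kempf vanishing \cite[II.4.5]{Jantzen} says that $R^i\ind_B^Gk_\lambda=0$ for
$i>0$. By the tensor identity and derived Frobenius reciprocity
\cite[I.4.8, I.4.5]{Jantzen}, the composite is therefore an isomorphism.
The case $\lambda=0$ shows that restriction to $B$ is an isomorphism for every
$G$-module.\qed

\begin{Lemma}\label{weights}
Let $m\in\Z$ and let $C$ be a $B$-module whose weights have height $\geq-m$.
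\begin{enumerate}
\item[\rm(a)] $H^i(B,C)=0$ for $i>m$. In particular, $H^*(B,C)=0$ if all
weights of $C$ have positive height.
\item[\rm(b)] If a $k$-algebra $S$ acts on $C$ by $B$-endomorphisms and each
weight space of $C$ is noetherian over $S$, then so is each $H^i(B,C)$.
\end{enumerate}
\end{Lemma}

\paragraph{Proof}
As a $T$-module, $E=\ind_T^Bk$ is a polynomial ring whose variables have the
positive roots as weights. Put $Q=E/k$. The modules
$C\otimes Q^{\otimes i}\otimes E=\ind_T^B(C\otimes Q^{\otimes i})$ are
injective. Splicing the sequences
$$0\to C\otimes Q^{\otimes i}\to C\otimes Q^{\otimes i}\otimes E\to
C\otimes Q^{\otimes(i+1)}\to0$$
thus shows that $H^*(B,C)$ is computed by a complex, functorial in $C$, with
terms
$$(C\otimes Q^{\otimes i})^T=
\bigoplus_\beta C_{-\beta}\otimes(Q^{\otimes i})_\beta.$$
Only weights $\beta$ with $i\leq\hgt(\beta)\leq m$ contribute, and the
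corresponding $(Q^{\otimes i})_\beta$ have finite total dimension. Both
assertions follow.\qed

\subsection{The Grosshans filtration}
Let $A_{\leq n}$ be the largest $G$-submodule of $A$ whose weights have height
$\leq n$. Then $A_{\leq-1}=0$, the union of the $A_{\leq n}$ is $A$, and
$A_{\leq m}A_{\leq n}\subseteq A_{\leq m+n}$. The associated graded algebra is
$\gr A=\bigoplus_{n\geq0}\gr_nA$, with $\gr_nA=A_{\leq n}/A_{\leq n-1}$.
We quote the following from Grosshans \cite{Grosshans}. See also
\cite[Theorem 30, Proposition 28]{FvdK} and, for the second assertion,
\cite[II.4.16, Ch.~A]{Jantzen}.

\begin{Theorem}\label{grosshans}
The $k$-algebra $\gr A$ is finitely generated. If $A$ has a good filtration,
then $\gr_nA$ is a direct sum of modules $\nabla(\lambda)$ with
$\hgt(\lambda)=n$.
\end{Theorem}

{}From now on $A$ has a good filtration, and we write $R=\gr A$ and
$R_n=\gr_nA$. The $\nabla(\lambda)$ with $\hgt(\lambda)=0$ are one
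dimensional, so the weight zero part of $R_0$ is $A^G$.

\section{A Koszul complex}
Let $I_n$ be the sum of the weight spaces of $R_n$ of height less than $n$.
All weights of $R_n$ have height $\leq n$ and the roots of $B$ are negative,
so $I=\bigoplus_nI_n$ is a $B$-stable ideal of $R$. By construction,
\begin{equation}\label{top}
\mbox{every weight of $R_n/I_n$ has height $n$.}
\end{equation}
By Theorem \ref{grosshans}, $I_n$ is a direct sum of kernels of evaluation
maps $\nabla(\lambda)\to k_\lambda$. So $I_0=0$, and Lemma \ref{kempf} gives
\begin{equation}\label{acyclic}
H^*(B,I_n\otimes L)=0\quad\mbox{for every $G$-module $L$.}
\end{equation}

Since $R$ is noetherian, we can choose a finite dimensional graded
$B$-submodule $V\subseteq I$ that generates the ideal $I$. Note that $I$ is
also an ideal of the subalgebra $R'=k\oplus R_1\oplus R_2\oplus\cdots$.
By a \emph{graded module} over $R$ or $R'$ we mean one that lives in degrees
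$\geq0$ and carries a compatible $G$-action preserving degrees.

A graded $R'$-module $N$ has a Koszul complex
$$K(N):\qquad 0\to\Lambda^{\dim V}V\otimes N\to\cdots\to V\otimes N\to N\to0,$$
$$d(v_1\wedge\cdots\wedge v_i\otimes x)=\sum_s(-1)^{s-1}
v_1\wedge\cdots\widehat{v_s}\cdots\wedge v_i\otimes v_sx.$$
This is a complex of graded $B$-modules, with the last term $N$ in homological
degree zero. We write $K(N)_n$ for its part of internal degree $n$. The
functor $K$ is exact, and the projection $N\to N/IN$ factors through natural
maps of complexes
$$N\to K(N)\to N/IN.$$

Let $\HH^*(B,-)$ denote hypercohomology. We use it only for bounded complexes.
It vanishes if $H^*(B,-)$ vanishes on all terms of the complex, or on all its
homology modules.

\begin{Lemma}\label{inject}
For every graded $R'$-module $N$ and every $n$, the map
$H^*(B,N_n)\to\HH^*(B,K(N)_n)$ is injective.
\end{Lemma}

\paragraph{Proof}
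If a graded $R'$-module $L$ lives in degrees $\geq j$, then multiplication
$R'\otimes L\to L$ is a surjection of graded $R'$-modules. Here $R'$ acts on
the first factor and $G$ acts diagonally. As $R'_0=k$, the kernel lives in
degrees $\geq j+1$. Starting with $L_0=N$ and taking successive kernels, we
get a resolution
$$\cdots\to F_1\to F_0\to N\to0,\qquad F_j=R'\otimes L_j,$$
where $L_j$ is a graded $G$-module living in degrees $\geq j$.

Write $F$ for the complex of the $F_j$, and $K(F)$ for the total complex of
the $K(F_j)$. We have a commutative diagram
$$\begin{array}{ccccc}
F&\longrightarrow&K(F)&\longrightarrow&F/IF\\
\downarrow&&\downarrow\\
N&\longrightarrow&K(N).
\end{array}$$
Take the part of internal degree $n$. All complexes are then bounded, and the
vertical maps are quasi-isomorphisms because $K$ is exact. The composite in
the top row is surjective, and its kernel has terms
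$(IF_j)_n=\bigoplus_aI_a\otimes(L_j)_{n-a}$. By (\ref{acyclic}), this
composite induces an isomorphism on $\HH^*(B,-)$. So the first map in the top
row induces an injection, and hence so does the bottom row.\qed

\begin{Proposition}\label{graded}
Let $N$ be a finitely generated graded $R$-module. There is an integer
$c\geq0$ such that, for all dominant $\lambda$,
$$H^*(G,N_n\otimes\nabla(\lambda))=0\quad\mbox{whenever }n>c+\hgt(\lambda).$$
\end{Proposition}

\paragraph{Proof}
The total homology $\mathcal H$ of $K(N)$ is a finitely generated $R$-module.
For $v\in V$, multiplication by $v$ on $K(N)$ is homotopic to zero by means of
$v\wedge-$. So $\mathcal H$ is a finitely generated $R/I$-module. Choose
finitely many generators, each a homogeneous weight vector, say of degree
$n_s$ and weight $\mu_s$. Take $c\geq0$ with $c\geq n_s-\hgt(\mu_s)$ for all
$s$. By (\ref{top}), the part $\mathcal H_n$ of internal degree $n$ has only
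weights of height $\geq n-c$.

Now let $n>c+\hgt(\lambda)$. The weights of $\nabla(\lambda)$ have height
$\geq-\hgt(\lambda)$, so all weights of $\mathcal H_n\otimes\nabla(\lambda)$
have positive height. Lemma \ref{weights}(a) yields
$$\HH^*(B,K(N)_n\otimes\nabla(\lambda))=0.$$
Apply Lemma \ref{inject} to $N\otimes\nabla(\lambda)$, with $\nabla(\lambda)$
placed in degree zero. Its Koszul complex is $K(N)\otimes\nabla(\lambda)$, so
$H^*(B,N_n\otimes\nabla(\lambda))=0$. Lemma \ref{kempf} turns this into the
assertion for $G$.\qed

\section{Degrading}
We now prove Theorem \ref{main}. Let $W$ be a finite dimensional $G$-submodule
that generates $M$ over $A$, and let $b\geq0$ be an upper bound for the
heights of its weights. Filter $M$ by the $G$-submodules $M_n=A_{\leq n}W$.
Then $N=\bigoplus_{n\geq0}M_n/M_{n-1}$ is a graded $R$-module, generated by
the image of $W$ in degree zero. Let $c$ be as in Proposition \ref{graded}.

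Fix a dominant $\lambda$ and put $n=c+\hgt(\lambda)$. By the proposition, each
of the inclusions $M_n\subseteq M_{n+1}\subseteq\cdots$ induces an isomorphism
on $H^*(G,-\otimes\nabla(\lambda))$. Cohomology commutes with direct limits
\cite[I.4.17]{Jantzen}. Together with Lemma \ref{kempf} this gives
$A^G$-linear isomorphisms
\begin{equation}\label{truncate}
H^*(G,M\otimes\nabla(\lambda))\cong H^*(G,M_n\otimes\nabla(\lambda))
\cong H^*(B,M_n\otimes k_\lambda).
\end{equation}
The weights of the $G$-module $M_n$ have height $\leq n+b$, hence also height
$\geq-n-b$. So those of $M_n\otimes k_\lambda$ have height $\geq-b-c$, a bound
that does not depend on $\lambda$. By Lemma \ref{weights}(a),
$$H^i(G,M\otimes\nabla(\lambda))=0\quad\mbox{for }i>b+c.$$
Thus $M$ has good filtration dimension at most $b+c$.

For $\lambda=0$, formula (\ref{truncate}) reads $H^*(G,M)\cong H^*(B,M_c)$.
By Lemma \ref{weights}(b), it remains to see that the weight spaces of $M_c$
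are noetherian over $A^G$. It suffices to do so for the layers
$N_0,\dots,N_c$. Both $R$ and $N$ are bigraded by degree and weight, and the
component of $R$ of bidegree $(0,0)$ is $A^G$. An $A^G$-submodule $N'$ of a
bihomogeneous component of $N$ is therefore the intersection of $RN'$ with
that component. As $N$ is noetherian over $R$, each component is noetherian
over $A^G$.\qed

\begin{Remark}
The proof of (CFG) in \cite{TvdK} invokes the main theorem of \cite{SvdK},
which is Theorem \ref{main} for $\GL_N$. Nothing above depends on (CFG), so
the present argument can supply that step.
\end{Remark}

\begin{Remark}
The geometry behind (\ref{acyclic}) is the map
$G\times^B\Spec(R/I)\to\Spec(R)$, a collapsing of the kind studied by Kempf
\cite{Kempf}. Bounding weights along such a locus to obtain vanishing is
familiar from Teleman's work on quantization \cite{Teleman}. In general $N$
has infinite Tor dimension over $R$, so its derived restriction to
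$\Spec(R/I)$ is unbounded, and no single estimate need cover all its weights.
Lemma \ref{inject} avoids this problem: the map to the derived restriction
factors through the bounded complex $K(N)$, and injectivity is all that is
required.
\end{Remark}

\end{document}
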